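\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\rwr{\mathrel{\mathrm{wr}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Metabelian Groups with Discrete Spectral Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finitely generated virtually metabelian groups share
with the lamplighter group the property of having a Cayley graph with
discrete spectral measure: they are exactly those in which every abelian
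normal subgroup is torsion.  The proof combines an obstruction, valid for
all amenable groups, with a non-percolation theorem for algebraic actions
of $\Z^d$.  Along the way we show that the group generated by the Cayley
machine of any finite group with non-trivial centre has discrete Kesten
spectral measure.
\end{abstract}
\maketitle

\section{Introduction}

Kesten \cite{Kesten} attached to each symmetric random walk on a group a
spectral measure, whose moments are the return probabilities.  For free
and free abelian groups this measure has a density.  Grigorchuk and
\.{Z}uk \cite{GZ} discovered that, for a suitable generating set of the
lamplighter group $\Z/2\Z\rwr\Z$, it is \emph{discrete}: the Markov
operator of an infinite Cayley graph can have an orthonormal basis of
eigenfunctions.  Their computation led to a counterexample to a strong
form of the Atiyah conjecture \cite{GLSZ}, and it raised the question of
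which groups behave in this way.

Further examples followed.  Dicks and Schick \cite{DS} treated $G\rwr\Z$
for all finite groups $G$.  Kambites, Silva and Steinberg \cite{KSS}
recovered this result using Cayley machines, and Bartholdi and Woess
\cite{BW} extended it to Diestel--Leader graphs.  Bartholdi, Neuhauser and
Woess \cite{BNW} diagonalised the Markov operator on horocyclic products
of trees, which include Cayley graphs of some finitely presented
metabelian groups.  Lehner, Neuhauser and Woess \cite{LNW} identified the
spectral measure of the switch--walk--switch walk on $G\rwr Q$ with the
expected spectral measure of a Bernoulli percolation cluster in $Q$, and
deduced that it is discrete when the clusters are finite.

Less is known in the negative direction.  Discreteness depends on the
generating set; for instance, every finitely generated amenable group that
maps onto $\Z$ has a Cayley graph without eigenvalues \cite{GP}.  To rule
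out \emph{all} generating sets one can sometimes appeal to integrality of
von Neumann dimensions, as in Linnell's theorem \cite{Linnell}.  That
argument needs a bound on the orders of the finite subgroups, so it says
nothing about a group containing a lamplighter group.

The main purpose of this paper is to settle the question for metabelian
groups, and more generally for virtually metabelian groups.  We prove in
Theorem~\ref{main} that an infinite, finitely generated, virtually
metabelian group has a Cayley graph with discrete spectral measure if and
only if all of its abelian normal subgroups are torsion.  When the
condition holds, any generating set can be enlarged to one for which there
is an orthonormal basis of finitely supported eigenfunctions.  When it
fails, every finitely supported symmetric generating walk has a non-zero
continuous part.  For example, every infinite, finitely generated,
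non-abelian group of transformations $z\mapsto az+b$ over a field of
positive characteristic has a Cayley graph with discrete spectral measure,
whereas $(\Z/2\Z\rwr\Z)\times\Z$ has none.

Necessity comes from a comparison valid for all amenable groups: atoms
can only gain mass when one factors out a torsion-free abelian, or more
generally locally indicable, normal subgroup (Theorem~\ref{compare}).  For
sufficiency we follow \cite{DS,LNW} in reducing the problem to
percolation.  The sites are no longer independent, however.  They are
governed by Haar measure on an algebraic $\Z^d$-action, such as
Ledrappier's example \cite{Ledrappier}, and can satisfy exact linear
relations at every scale.  (A different percolation problem for that
example was studied by Quint \cite{Quint}.)  We control these relations by
means of heights in function fields and prove that the clusters are finite
(Theorem~\ref{noperc}).

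The same circle of ideas applies to the Cayley machine of a non-abelian
finite group $G$.  In that case \cite{KSS} computes the Kesten--von
Neumann--Serre measure of the Schreier graphs, but not the Kesten measure
of the Cayley graph.  We show that the latter is discrete whenever $G$ has
non-trivial centre.  We do not obtain a characterisation for all soluble
groups; indeed, we finish with an example showing that our criterion
already fails for centre-by-metabelian groups.

\section{Markov operators, spectral measures and von Neumann dimension}

In this section, we fix our notation and recall what we need about von
Neumann dimension; see \cite{Luck} for details.  All groups are countable
and all Hilbert spaces are complex.

\subsection{Kesten spectral measures}
We regard $\C\Ga$ both as a subspace of $\ell^2(\Ga)$ and as an algebra of
operators on $\ell^2(\Ga)$, acting by left convolution.  These operators
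commute with right translations.  By a \emph{walk} on a finitely generated
group $\Ga$ we mean a symmetric probability measure
$M=\sum_g M(g)g\in\C\Ga$ whose support is finite and generates $\Ga$.  We
identify $M$ with its Markov operator.  The simple random walk on the
Cayley graph for a finite symmetric generating set $S$ is
$M_S=|S|\inv\sum_{s\in S}s$.

The \emph{Kesten spectral measure} $\mu_M$ is the spectral measure of $M$
at the vector $1\in\ell^2(\Ga)$.  Its $n^{th}$ moment is $M^n(1)$.  We call
$M$ \emph{discrete} if $\mu_M$ is purely atomic.  This means that the
vector $1$ lies in the closed span of the eigenfunctions of $M$.  That
span is invariant under right translations, so it is then all of
$\ell^2(\Ga)$.

For a finite subgroup $K$ we write $e_K=|K|\inv\sum_{k\in K}k$.  This is
an orthogonal projection.

\subsection{Von Neumann dimension}
Let $N$ be a group and let $b_1,\ldots,b_k$ be the standard generators of
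the right $N$-module $\ell^2(N)^k$.  An operator $T$ on this module that
commutes with $N$ has trace $\tr_N T=\sum_i\langle Tb_i,b_i\rangle$.  The
dimension $\dim_N W$ of a closed invariant subspace $W$ is the trace of
the projection onto $W$.  It satisfies the rank--nullity formula.  If $T$
is a positive contraction with range in $W$, then $\tr_NT\leq\dim_NW$.
The atoms of a Kesten measure are given by
\begin{equation}\label{atom}
\mu_M(\{E\})=\dim_\Ga\ker(M-E).
\end{equation}

The next lemma is well known (cf.\ Elek \cite{Elek}).  We include the
proof because it is the model for that of Theorem~\ref{compare}.

\begin{lemma}\label{folner}
Let $N$ be amenable and let $T$ be an $l\times k$ matrix over $\C N$.  If
$T$ is injective on $(\C N)^k$, then it is injective on $\ell^2(N)^k$.
\end{lemma}
\begin{proof}
Let $W$ be the kernel of $T$ in $\ell^2(N)^k$ and let $P$ be the
projection onto $W$.  Choose a finite symmetric set $R\ni1$ containing the
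supports of the entries of $T$.  For finite $F\subseteq N$, let $\Pi$
denote restriction to $F$ and put $F^\circ=\{g\mid R^2g\subseteq F\}$.

Suppose that $v\in W$ vanishes on $F\setminus F^\circ$.  Then $T\Pi v$ is
supported in $RF^\circ$, where it agrees with $Tv=0$.  Hence $\Pi v=0$, by
hypothesis.  It follows that
$$|F|\dim_NW=\mathrm{Tr}(\Pi P\Pi)\leq\dim_\C\Pi W\leq
k|F\setminus F^\circ|,$$
where $\mathrm{Tr}$ is the ordinary trace.  Letting $F$ run through a
F{\o}lner sequence gives $\dim_NW=0$, and so $W=0$.
\end{proof}

\section{Normal subgroups, quotients and atoms}

In this section, we compare a walk with its image in a quotient group.
Recall that a group is \emph{locally indicable} if each of its non-trivial
finitely generated subgroups maps onto $\Z$.  Torsion-free abelian groups
are examples, and they are the only ones needed for our main result.

Let $\eps:\C N\to\C$ be the augmentation, extended entrywise to matrices.
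A theorem of Howie and Schneebeli \cite{HS} states that if $N$ is locally
indicable and $T$ is an $l\times r$ matrix over $\C N$ with $\eps(T)$
injective, then $T$ is injective on $(\C N)^r$.  For torsion-free abelian
$N$ this is immediate: $\C N$ is an integral domain, and some $r\times r$
minor of $T$ has non-zero augmentation.  The following consequence appears
in various forms in work on $L^2$-Betti numbers \cite{OT,FL}.

\begin{lemma}\label{specialise}
Let $N$ be amenable and locally indicable, and let $T$ be an $l\times k$
matrix over $\C N$.  Then $\dim_N\ker T\leq\dim_\C\ker\eps(T)$.
\end{lemma}
\begin{proof}
Let $r$ be the rank of $\eps(T)$ and choose $r$ columns of $T$ whose
augmentations are linearly independent.  The matrix that they form is
injective on $(\C N)^r$, and hence on $\ell^2(N)^r$ by
Lemma~\ref{folner}.  So the closure of the image of $T$ has dimension at
least $r$, and the kernel has dimension at most $k-r$.
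\end{proof}

We need a relative version of this inequality.

\begin{theorem}\label{compare}
Let $\Ga$ be an amenable group, $N$ a locally indicable normal subgroup
and $Q=\Ga/N$.  If $T\in\C\Ga$ has image $\ol T\in\C Q$, then
$$\dim_\Ga\ker T\leq\dim_Q\ker\ol T.$$
\end{theorem}
\begin{proof}
Let $\pi:\Ga\to Q$ be the projection and let $\sigma:Q\to\Ga$ be a
set-theoretic section.  Choose a finite symmetric set $R\subseteq Q$
containing $1$ and the image of the support of $T$.  For finite
$F\subseteq Q$, put
$$F'=\{q\mid Rq\subseteq F\},\qquad F^\circ=\{q\mid R^2q\subseteq F\}.$$
Notice that $RF^\circ\subseteq F'$.  We use $\sigma$ to identify the right
$N$-module $\ell^2(\pi\inv F)$ with $\ell^2(N)^F$.

The values of $Tv$ on $\pi\inv F'$ depend only on the values of $v$ on
$\pi\inv F$.  Thus $T$ induces a map
$T_F:\ell^2(N)^F\to\ell^2(N)^{F'}$.  In the same way $\ol T$ induces
$\ol T_F:\C^F\to\C^{F'}$.  For $g\in\Ga$ we have
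$g\sigma(q)\in\sigma(\pi(g)q)N$.  Therefore $T_F$ is a matrix over $\C N$
and $\eps(T_F)=\ol T_F$.

Let $P$ be the projection onto $\ker T$ and $\Pi$ the projection onto
$\ell^2(\pi\inv F)$.  Then $\Pi P\Pi$ is a positive contraction that
commutes with $N$ and has range in $\ker T_F$.  Its trace is
$\sum_{q\in F}\langle P\sigma(q),\sigma(q)\rangle=|F|\dim_\Ga\ker T$.  By
Lemma~\ref{specialise},
\begin{equation}\label{upper}
|F|\dim_\Ga\ker T\leq\dim_N\ker T_F\leq\dim_\C\ker\ol T_F.
\end{equation}

Let $U$ consist of the vectors of $\ker\ol T_F$ that are supported in
$F^\circ$.  It has codimension at most $|F\setminus F^\circ|$ in
$\ker\ol T_F$.  If $u\in U$, then $\ol Tu$ is supported in
$RF^\circ\subseteq F'$, so $\ol Tu=0$.  Hence the projection onto $U$ is
dominated by the projection $\ol P$ onto $\ker\ol T$, and
$$\dim_\C U\leq\sum_{q\in F}\langle\ol Pq,q\rangle=|F|\dim_Q\ker\ol T.$$
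Together with \eqref{upper}, this yields
$$\dim_\Ga\ker T\leq\dim_Q\ker\ol T+\frac{|F\setminus F^\circ|}{|F|}.$$
The last term tends to $0$ along a F{\o}lner sequence of $Q$.
\end{proof}

So passing to the quotient cannot decrease the mass of an atom.  On the
other hand, it must change the spectral measure.

\begin{corollary}\label{obstruction}
A finitely generated amenable group with a non-trivial locally indicable
normal subgroup admits no discrete walk.
\end{corollary}
\begin{proof}
Let $N\neq1$ be such a subgroup of $\Ga$, let $M$ be a walk on $\Ga$ and
let $\ol M$ be its image on $\Ga/N$.  By \eqref{atom} and
Theorem~\ref{compare}, $\mu_M(\{E\})\leq\mu_{\ol M}(\{E\})$ for all $E$.
If $M$ is discrete, then $\mu_M\leq\mu_{\ol M}$, and so these two
probability measures coincide.  Comparing moments, we obtain
$$M^n(1)=\ol M^{\,n}(1)=\sum_{g\in N}M^n(g)$$
for every $n$.  But the support of $M$ is symmetric and generates $\Ga$,
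so each $g\in N\setminus\{1\}$ satisfies $M^n(g)>0$ for some $n$.  This is
a contradiction.
\end{proof}

\section{Percolation, algebraic actions and eigenfunctions}

In this section, we construct discrete walks.  Let a finitely generated
group $Q$ act by automorphisms on a torsion abelian group $A$.  Let $\chi$
be a random character of $A$, distributed according to Haar measure on the
dual group.  The restriction of $\chi$ to a subgroup is again Haar
distributed.  Consequently, the restrictions of $\chi$ to two subgroups
with trivial intersection are independent.

Given a finite subgroup $K\leq A$, call $q\in Q$ \emph{$K$-open} if $\chi$
is trivial on $qK$.  Given a finite symmetric generating set of $Q$, join
$q$ to $qs$ for each generator $s$.  The connected components of the set
of open vertices are the \emph{clusters}.  The law of this percolation is
invariant under left translation.  We say that the action is
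\emph{subcritical} if, for each finite symmetric generating set of $Q$,
there is a finite subgroup $K$ for which almost surely every cluster is
finite.

\subsection{From clusters to eigenfunctions}
The following proposition adapts the projections used for wreath products
in \cite{DS,LNW}.

\begin{proposition}\label{eigen}
Let $\Ga$ be an infinite, finitely generated group with normal subgroups
$A\leq C$, where $C$ is locally finite and $A$ is central in $C$.  Suppose
that the conjugation action of $Q=\Ga/C$ on $A$ is subcritical.  Let
$S_0\ni1$ be a finite symmetric generating set of $\Ga$.  Then there is a
finite subgroup $K\leq A$ such that, for $S=KS_0K\setminus\{1\}$, the
operator $M_S$ has an orthonormal basis of finitely supported
eigenfunctions.
\end{proposition}
\begin{proof}
Write $\ol g$ for the image of $g$ in $Q$, and choose $K$ so that the
clusters for the generating set $\ol{S_0}$ are almost surely finite.  Put
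$f_q=e_{qK}$, so that $f_{\ol g}=gf_1g\inv$.  These are commuting
projections in $\C A$, and the Fourier transform of $f_q$ is the indicator
of the event that $q$ is open.  The sum of the elements of a double coset
$KsK$ is $|KsK|f_1sf_1$.  Hence there are constants $c_s$ with
$$H:=1+|S|M_S=\sum_{s\in S_0}c_sf_1sf_1.$$

Let $Y\subseteq Q$ be finite and connected with $1\in Y$, and let
$\partial Y$ be the set of vertices outside $Y$ with a neighbour in $Y$.
Set
$$p_Y=\prod_{q\in Y}f_q\prod_{q\in\partial Y}(1-f_q).$$
Its Fourier transform is the indicator of the event that the cluster of
$1$ is $Y$.  Since the clusters are finite, Plancherel's theorem gives
\begin{equation}\label{partition}
1=(1-f_1)+\sum_Yp_Y\quad\text{in }\ell^2(\Ga).
\end{equation}

Let $Y^*$ be the set of elements of $\Ga$ that can be reached from $1$ by
steps $g\mapsto gs$, with $s\in S_0$, through elements whose images lie in
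$Y$.  We claim that $Y^*$ is finite.  Choose lifts $\sigma(y)$ of the
elements $y\in Y$, with $\sigma(1)=1$.  The finitely many elements
$\sigma(y)s\sigma(y\ol s)\inv$, with $y,y\ol s\in Y$ and $s\in S_0$,
generate a finite subgroup $C_Y$ of $C$.  Induction on the number of steps
shows that $Y^*\subseteq C_Y\sigma(Y)$, proving the claim.

For $g\in Y^*$ and $s\in S_0$ we have
$$f_1sf_1\cdot g\inv p_Y=sg\inv f_{\ol g\,\ol s\inv}f_{\ol g}\,p_Y=
\begin{cases}(gs\inv)\inv p_Y&\text{if }\ol g\,\ol s\inv\in Y,\\
0&\text{otherwise.}\end{cases}$$
In the first case $gs\inv\in Y^*$.  So the vectors $g\inv p_Y$, with
$g\in Y^*$, span a finite-dimensional $H$-invariant subspace of $\C\Ga$.
As $H$ is self-adjoint, $p_Y$ is a sum of finitely supported
eigenfunctions.  Also $H(1-f_1)=0$.  By \eqref{partition}, the closed span
of the finitely supported eigenfunctions contains $1$.  Being invariant
under right translations, it is $\ell^2(\Ga)$.  It remains to apply the
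Gram--Schmidt process within each eigenspace.
\end{proof}

When the sites are essentially independent, subcriticality is easy to
check.  For instance, enlarging the generating set removes the condition
on the order of the lamp group that is needed in \cite{LNW}.

\begin{corollary}\label{wreath}
If $G$ is a non-trivial finite group and $Q$ is an infinite, finitely
generated group, then $G\rwr Q$ has a Cayley graph with discrete spectral
measure.
\end{corollary}
\begin{proof}
Suppose first that $G$ is abelian and take $A=C=\bigoplus_QG$.  Fix a
generating set of $Q$, let $B_r$ be the ball of radius $r\geq1$ and let
$K=\bigoplus_{B_r}G$.  Given an infinite self-avoiding open path from
$q_0=1$, let $q_{i+1}$ be the vertex following its last visit to
$q_iB_{2r}$.  The balls $q_iB_r$ are disjoint and
$q_{i+1}\in q_iB_{2r+1}$.  So, for every $n$, such a path exists with
probability at most $(|B_{2r+1}|\,|G|^{-|B_r|})^n$.  Since
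$|B_{2r+1}|\leq|B_r|^3$, the action is subcritical.

Now apply Proposition~\ref{eigen}, taking for $S_0$ the union of $G$ and
the generators of $Q$.  A step in the resulting Cayley graph moves from
$q$ to an equal or adjacent vertex $q'$ and changes the lamps in
$qB_r\cup q'B_r$ arbitrarily.  This graph depends on $G$ only through its
order, so the non-abelian case follows.
\end{proof}

\subsection{Multiplicative subgroups of fields}
Fix for this subsection a field of characteristic $p>0$ and an infinite,
finitely generated subgroup $\La$ of its multiplicative group.  Let
$D=\F_p[\La]$ be the subring generated by $\La$.  Choose a finite
symmetric generating set $W$ of $\La$, with word length $|\cdot|$, metric
$d$ and balls $B_n$ about $1$.  Let $V_n\subseteq D$ be the $\F_p$-span of
$B_n$.

There may be linear relations among elements of $\La$ that are arbitrarily
far apart, such as $(1+t)^{p^k}=1+t^{p^k}$.  The next lemma says that a
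relation cannot link just two balls, once their distance exceeds a fixed
multiple of their radius.

\begin{lemma}\label{heights}
There is a constant $c$ such that $V_n\cap\lambda V_n=0$ whenever
$n\geq1$, $\lambda\in\La$ and $|\lambda|>cn$.
\end{lemma}
\begin{proof}
The fraction field of $D$ is the function field of a normal projective
variety over a finite field.  Each prime divisor $P$ has a degree
$d_P\geq1$ and defines a discrete valuation $v_P$.  For $u\neq0$, almost
all $v_P(u)$ vanish and $\sum_Pd_Pv_P(u)=0$.  Moreover, all $v_P(u)$
vanish only if $u$ belongs to the finite field of constants
\cite[Section 1.4]{BG}.  Define
$$\hgt(u)=\sum_Pd_P|v_P(u)|=2\sum_Pd_P\max\{0,-v_P(u)\}.$$
The first expression shows that $\hgt(u/u')\leq\hgt(u)+\hgt(u')$.

Put $a_P=\max_{w\in W}|v_P(w)|$ and $a=\sum_Pd_Pa_P<\infty$.  A non-zero
$u\in V_n$ satisfies $v_P(u)\geq-na_P$ for every $P$, so the second
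expression gives $\hgt(u)\leq2an$.  Hence, if $u=\lambda u'$ with
$u,u'\in V_n\setminus\{0\}$, then $\hgt(\lambda)\leq4an$.

Finally, $\lambda\mapsto(d_Pv_P(\lambda))_{a_P\neq0}$ is a homomorphism
with finite kernel from $\La$ to a free abelian group of finite rank.  It
is therefore a quasi-isometric embedding, so
$|\lambda|\leq b(\hgt(\lambda)+1)$ for some constant $b$.  We may take
$c=b(4a+1)$.
\end{proof}

This is enough independence to run a rescaling argument of the kind
familiar from Bernoulli percolation (cf.\ \cite[Chapter 5]{KestenPerc}).

\begin{proposition}\label{field}
The action of $\La$ on the additive group of $D$ is subcritical.
\end{proposition}
\begin{proof}
Let $c$ be as in Lemma~\ref{heights} and fix an integer $\ell>3c+3$.
Since $|B_n|$ is comparable to a power of $n$, there is a constant $J$
such that, for every integer $L\geq1$, the ball $B_{2\ell L}$ can be
covered by $J$ balls of radius $L$.  Fix such a covering for each $L$.

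Take $K=V_r$, with $r\geq1$ to be chosen.  For $x\in\La$ and $L\geq r$,
let $\mathcal E(x,L)$ be the event that some open path inside $xB_{2L}$
joins $xB_L$ to a vertex at distance $2L$ from $x$.  Its probability
$\theta(L)$ does not depend on $x$.  The event is determined by the
restriction of $\chi$ to $xV_{3L}$.  By Lemma~\ref{heights},
$\mathcal E(x_1,L)$ and $\mathcal E(x_2,L)$ are independent if
$d(x_1,x_2)>3cL$.

Suppose that $\mathcal E(1,\ell L)$ occurs.  The endpoints $y_1,y_2$ of
the corresponding path lie in $B_{2\ell L}$ and satisfy
$d(y_1,y_2)\geq\ell L$.  Choose centres $x_1,x_2$ of the covering with
$d(x_i,y_i)\leq L$.  The endpoint other than $y_i$ is at distance at least
$(\ell-1)L\geq2L$ from $x_i$.  Following the path from $y_i$ until it
first reaches distance $2L$ from $x_i$, we see that $\mathcal E(x_i,L)$
occurs for $i=1,2$.  Moreover $d(x_1,x_2)\geq(\ell-2)L>3cL$.  Summing over
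the pairs of centres, we obtain
\begin{equation}\label{recursion}
\theta(\ell L)\leq J^2\theta(L)^2\qquad(L\geq r).
\end{equation}

Some element of $W$ has infinite order and so is transcendental over
$\F_p$.  Thus $\dim V_r\geq r$, and a given vertex is open with
probability at most $p^{-r}$.  Hence $\theta(r)\leq|B_r|p^{-r}$.  As $J$
does not depend on $r$, we can choose $r$ with $J^2\theta(r)\leq1/2$.
Then \eqref{recursion} gives $J^2\theta(\ell^kr)\leq2^{-2^k}$ for all
$k\geq0$.  If $1$ lies in an infinite cluster, then $\mathcal E(1,L)$
occurs for every $L\geq r$, so this has probability zero.  By translation
invariance, almost surely all clusters are finite.
\end{proof}

\subsection{Modules over virtually abelian groups}
We pass to general modules by way of associated primes, as is customary
for algebraic $\Z^d$-actions \cite{Schmidt}.

\begin{theorem}\label{noperc}
Let $Q$ be a finitely generated virtually abelian group and let $A$ be a
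finitely generated $\Z Q$-module that is torsion as an abelian group.  If
the action of $Q$ on $A$ has finite kernel, then it is subcritical.
\end{theorem}
\begin{proof}
Let $\La$ be a free abelian subgroup of finite index in $Q$.  It acts
faithfully on $A$.  The group $A$ has finite exponent $m$ and is finitely
generated over the commutative noetherian ring $R=\Z\La$.  Let
$\mathfrak p_1,\ldots,\mathfrak p_k$ be its associated primes.  Each
$D_i=R/\mathfrak p_i$ is isomorphic to a submodule of $A$, with which we
identify it.  In particular, $D_i$ is a domain of positive characteristic.
It is generated as a ring by the image $\La_i$ of $\La$.

We claim that $\La\to\prod_i\La_i$ is injective.  If $z$ is in the kernel,
then $z-1$ belongs to $\bigcap_i\mathfrak p_i$, which is the radical of
the annihilator of $A$.  So $(z-1)^jA=0$ for some $j$.  The ring
$(\Z/m\Z)[X]/(X-1)^j$ is finite, and therefore $z$ acts on $A$ with finite
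order.  Hence $z=1$.

Fix a finite symmetric generating set of $Q$ and a finite set $T$ of right
coset representatives for $\La$.  Write $q=z(q)t(q)$, with $z(q)\in\La$
and $t(q)\in T$.  If $q'=qs$ for a generator $s$, then
$z(q)\inv z(q')=t(q)s\,t(q')\inv$.  These elements all lie in some finite
symmetric generating set $W$ of $\La$.  For each $i$, choose a finite
subgroup $K_i\leq D_i$ such that the $K_i$-open clusters of $\La_i$, with
respect to the image of $W$, are almost surely finite.  This is possible
by Proposition~\ref{field} if $\La_i$ is infinite, and is trivial
otherwise.  Put
$$K=\sum_{i=1}^k\sum_{t\in T}t\inv K_i.$$

If $q$ is $K$-open, then $\chi$ is trivial on $z(q)K_i$.  So the image of
$z(q)$ in $\La_i$ is $K_i$-open for the Haar distributed character
$\chi|_{D_i}$.  It follows that a $K$-open cluster $Y$ of $Q$ maps to a
connected open subset of each $\La_i$.  Almost surely all such subsets are
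finite.  By the claim $z(Y)$ is then finite, and hence so is $Y$.
\end{proof}

\section{Characterisation of the metabelian groups with discrete spectral
measure}

In this section, we combine the two halves of the argument.  Fix an
infinite, finitely generated, virtually metabelian group $\Ga$.  Choose a
normal metabelian subgroup $\Ga_0$ of finite index and put
$A=[\Ga_0,\Ga_0]$.  The quotient $Q=\Ga/A$ is virtually abelian and hence
finitely presented, so $A$ is a finitely generated $\Z Q$-module.  Since
$\Z Q$ is noetherian, $\Ga$ satisfies the maximal condition on normal
subgroups \cite{Hall}.  We can now prove our main result.

\begin{theorem}\label{main}
Let $\Ga$ be an infinite, finitely generated, virtually metabelian group
and let $A$ be as above.  Then the following are equivalent:
\begin{enumerate}
\item Every abelian normal subgroup of $\Ga$ is torsion;
\item $A$ is torsion and has finite index in its centraliser;
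\item Every finite subset of $\Ga\setminus\{1\}$ is contained in a finite
symmetric generating set $S\subseteq\Ga\setminus\{1\}$ such that $M_S$ has
an orthonormal basis of finitely supported eigenfunctions;
\item Some walk on $\Ga$ has discrete Kesten spectral measure.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1).  Then $A$ is torsion, and being a finitely generated module it
has finite exponent $m$.  Let $C$ be its centraliser and put
$C_0=C\cap\Ga_0$.  For $g,h\in C_0$, the commutator $[g,h]$ lies in $A$
and so is central in $C_0$.  Hence $[g^m,h]=[g,h]^m=1$, which shows that
$g^m$ lies in the centre of $C_0$.  This centre is an abelian normal
subgroup of $\Ga$, so it is torsion.  Therefore $C_0$ and $C$ are torsion.
Now $C/A$ is a torsion subgroup of the finitely generated virtually
abelian group $Q$, and is thus finite.  This proves (2).

Assume (2).  The action of $Q$ on $A$ has finite kernel, so it is
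subcritical by Theorem~\ref{noperc}.  Proposition~\ref{eigen}, with both
normal subgroups equal to $A$, gives (3).  Clearly (3) implies (4).

Finally, suppose that (1) fails, and let $B$ be an abelian normal subgroup
that is not torsion.  The subgroups $\{b\in B\mid b^{n!}=1\}$ form an
ascending chain of normal subgroups of $\Ga$.  The chain stabilises, so
the torsion subgroup of $B$ has finite exponent $k$.  Then
$\{b^k\mid b\in B\}$ is a non-trivial torsion-free abelian normal subgroup
of the amenable group $\Ga$.  By Corollary~\ref{obstruction}, (4) fails.
\end{proof}

Writing $L$ for the lamplighter group, we see that $L\times L$ admits a
discrete walk while its subgroup $L\times\Z$ does not.  The lamplighter
group itself is generated by $z\mapsto tz$ and $z\mapsto z+1$ over
$\F_2(t)$, and for groups of this kind the answer depends only on the
characteristic.

\begin{corollary}\label{affine}
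Let $\Ga$ be an infinite, finitely generated, non-abelian group of affine
transformations $z\mapsto az+b$ of a field.  Then $\Ga$ has a Cayley graph
with discrete spectral measure if and only if the field has positive
characteristic.
\end{corollary}
\begin{proof}
The translations in $\Ga$ form an abelian normal subgroup $U$ with abelian
quotient.  Since $\Ga$ is not abelian, $U\neq1$.  Any abelian normal
subgroup $B$ lies in $U$.  Indeed, if $g\in B\setminus U$ and
$1\neq u\in U$, then $[g,u]\in B$ is a non-trivial translation and so does
not commute with $g$.  As $U$ is torsion exactly when the characteristic
is positive, Theorem~\ref{main} applies.
\end{proof}

\section{Cayley machines and other non-metabelian groups}

In this section, we give one positive and one negative result outside the
class of virtually metabelian groups.

\subsection{Cayley machines of non-abelian groups}
Let $G$ be a non-trivial finite group and let $\Ga$ be the group generated
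by its Cayley machine.  We use the description in \cite{SS,KSS}.  The
group $\Ga$ acts faithfully on $G^\omega$.  It is generated by $G$, acting
by left multiplication on the first coordinate, together with
$$x(g_0,g_1,g_2,\ldots)=(g_0,g_0\inv g_1,g_1\inv g_2,\ldots).$$
The subgroup $N=\langle x^nGx^{-n}\mid n\in\Z\rangle$ is locally finite.
The states of the machine and their inverses are the elements $x\inv g$
and $g\inv x$, for $g\in G$.  So the Markov operator for the automaton
generators is
$$M=\tfrac12(e_Gx+x\inv e_G).$$

\begin{lemma}\label{centre}
Let $K$ be the centre of $G$.  The subgroups $x^nKx^{-n}$, for $n\in\Z$,
are central in $N$ and generate their direct sum.
\end{lemma}
\begin{proof}
For $z\in K^\omega$, let $\tau_z$ denote coordinatewise multiplication by
$z$ on $G^\omega$.  Then $G$ commutes with $\tau_z$.  Also $x$ restricts
to an automorphism of $K^\omega$, and $x\tau_zx\inv=\tau_{x(z)}$.  Hence
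$N$ commutes with every $\tau_z$.

An element $k\in K$ acts as $\tau_z$ for $z=(k,1,1,\ldots)$, so
$x^nkx^{-n}$ acts as $\tau_{x^n(z)}$.  This proves centrality.  For
$n\geq0$, coordinate $n$ of $x^n(z)$ is $k^{(-1)^n}$ and all later
coordinates are trivial.  So the subgroups with $n\geq0$ generate their
direct sum.  Conjugation by powers of $x$ gives the general case.
\end{proof}

\begin{theorem}\label{cayley}
Let $G$ be a finite group with non-trivial centre.  Then the Kesten
spectral measure of the group generated by the Cayley machine of $G$, with
respect to the automaton generators, is discrete.
\end{theorem}
\begin{proof}
Put $E_n=x^ne_Gx^{-n}$ and $f_n=x^ne_Kx^{-n}$, so that $E_n=E_nf_n$.  By
Lemma~\ref{centre}, the $f_n$ are central in $\C N$, and their Fourier
transforms are independent Bernoulli variables of mean $1/|K|<1$.  For
$a\leq0\leq b$, set
$$p_{a,b}=(1-f_{a-1})f_af_{a+1}\cdots f_{b-1}(1-f_b).$$
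Then $\sum_{a,b}p_{a,b}=1$ in $\ell^2(\Ga)$.

Let $N_{a,b}$ be the finite group generated by the $x^nGx^{-n}$ with
$a\leq n<b$.  For $a\leq j\leq b$ and $h\in N_{a,b}$ we have
$$2M\cdot x^{-j}hp_{a,b}=x^{-(j-1)}E_{j-1}hp_{a,b}
+x^{-(j+1)}E_jhp_{a,b}.$$
The first term vanishes if $j=a$, and the second vanishes if $j=b$.  So
the vectors $x^{-j}hp_{a,b}$ span a finite-dimensional $M$-invariant
subspace containing $p_{a,b}$.  Thus $1$ lies in the closed span of the
eigenfunctions of $M$.
\end{proof}

\subsection{A centre-by-metabelian example}
Our last example is a variant of a construction of Hall \cite{Hall}.  Let
$C=\bigoplus_{n\geq1}\Z/n\Z$, with $c_n$ generating the $n^{th}$ summand.
For $u,v\in\bigoplus_\Z\Z$, put $\beta(u,v)=\sum_{i<j}u_iv_jc_{j-i}$.  Let
$N=(\bigoplus_\Z\Z)\times C$, with multiplication
$$(u,c)(v,c')=(u+v,\;c+c'+\beta(u,v)).$$
The bilinear map $\beta$ is invariant under the shift, so we can form
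$\Ga=N\rtimes\Z$.  This is a two-generator group, $C$ is central in it,
and $Q=\Ga/C\cong\Z\rwr\Z$.

\begin{proposition}\label{sharp}
Every abelian normal subgroup of this group $\Ga$ is torsion, but $\Ga$
admits no discrete walk.
\end{proposition}
\begin{proof}
Let $B$ be a normal subgroup that is not contained in $C$.  The base group
of $\Z\rwr\Z$ is its own centraliser, so it meets the image of $B$
non-trivially.  After shifting, $B$ contains an element $(u,c)$ with $u$
supported in $[0,k]$ and $u_0u_k\neq0$.  For $n>k$, consider the
commutator of this element with its shift by $n$.  Its coefficient of
$c_{n+k}$ is $\pm u_0u_k$, which is non-zero modulo $n+k$ for large $n$.
So $B$ is not abelian.  This proves the first assertion.

Suppose that $M$ is a discrete walk on $\Ga$, and let $R$ be its support
together with $1$.  Let $K$ be the finite central subgroup generated by
$C\cap R\inv R$.  The non-zero reducing subspace $e_K\ell^2(\Ga)$ contains
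an eigenfunction, with eigenvalue $E$ say.  Apply Lemma~\ref{folner} to
the column with entries $M-E$ and $1-e_K$.  We obtain a non-zero
$v\in\C\Ga$ with $e_Kv=v$ and $(M-E)v=0$.

For $s\in R$, the vector $sv$ depends only on the image of $s$ in $Q$.
Write $\ol M-E=\sum_q\alpha_qq$, which is a non-zero element of $\C Q$,
and choose lifts $s_q\in R$ of the elements of its support.  Then
$\sum_q\alpha_qs_qv=0$.  Let $v_q$ be the restriction of $v$ to the coset
$q$ of $C$.  The group $\Z\rwr\Z$ has a bi-invariant total order.  Let
$q_1$ be the largest element with $\alpha_{q_1}\neq0$ and $q_2$ the
largest with $v_{q_2}\neq0$.  The restriction of $\sum_q\alpha_qs_qv$ to
the coset $q_1q_2$ is then $\alpha_{q_1}s_{q_1}v_{q_2}\neq0$, a
contradiction.
\end{proof}

The group in Proposition~\ref{sharp} does not satisfy the maximal
condition on normal subgroups.  Finitely generated abelian-by-polycyclic
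groups do \cite{Hall}, and for them the implication from (4) to (1) in
Theorem~\ref{main} holds with the same proof.  We do not know whether the
converse holds for these groups, or for soluble linear groups.

We also do not know whether Theorem~\ref{cayley} remains true when $G$ has
trivial centre; the smallest case is $S_3$.

Finally, Corollary~\ref{obstruction} gives no information about the nature
of the continuous part.  Must it always have an absolutely continuous
component?

\end{document}
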